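\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Pair}{\textnormal{\textsc{Pair}}}

\begin{document}

\title{Online Sorting by Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online sorting, $n$ numbers from $[0,1]$ are revealed one at a time and must be stored irrevocably in an array of size $(1+\varepsilon)n$, so as to keep the total difference between consecutive stored numbers small. Nirjhor and Wein gave a deterministic algorithm of cost $(\varepsilon^{-1}\log n)^{O(\log\log n)}$, and Azar, Panigrahi, and Vardi reached $O(\varepsilon^{-1}\log^2 n)$ using labeled binary trees. We prove the stronger bound, for all $\varepsilon\in(0,3]$, by one short induction: greedily pair up nearby numbers, and recurse on the first member of each pair.
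\end{abstract}

\section{Introduction}

An instance of the \emph{online sorting problem} is a sequence of $n$ real numbers, revealed one at a time. The algorithm has an array with cells $1,\ldots,\lfloor(1+\varepsilon)n\rfloor$, and it must commit each number to an empty cell before the next one is revealed. If the occupied cells finally read $a_1,\ldots,a_n$ from left to right, the \emph{cost} is $\sum_{i=1}^{n-1}|a_{i+1}-a_i|$. Following Nirjhor and Wein~\cite{NW25}, we take the input to lie in $[0,1]$ and to include both endpoints. The offline optimum is then $1$, so a bound on the cost is a bound on the competitive ratio. Logarithms are in base $2$.

The problem is due to Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK23}. They showed that the best deterministic ratio is $\Theta(\sqrt n)$ when $\varepsilon=0$. For constant $\varepsilon>0$, they placed it between $\Omega(\log n/\log\log n)$ and $2^{O(\sqrt{\log n\log\log n})}$. The main theorem of~\cite{NW25} lowers the upper bound to $(\varepsilon^{-1}\log n)^{O(\log\log n)}$ for every $\varepsilon\in(0,3]$.

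\subsection{Our Result}

We give a short, self-contained proof of that theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For every integer $n\geq 1$ and every $\varepsilon\in(0,3]$, some deterministic online algorithm places $n$ numbers from $[0,1]$ into an array of size $(1+\varepsilon)n$ at cost at most $8\varepsilon^{-1}\log^2(6n)$.
\end{theorem}

\noindent\textbf{Remark.} To recover the form of the bound in~\cite{NW25}, put $z=\varepsilon^{-1}\log n$. For $n\geq 64$ we have $z\geq 2$, and the cost is at most $32\varepsilon z^2\leq 96z^2\leq z^9$. So the exponent $O(\log\log n)$ can be replaced by a constant.

\paragraph{Closest Prior Work.}
Our contribution is the proof; the bound is known. Azar, Panigrahi, and Vardi~\cite{APV26a} obtained $O(\varepsilon^{-1}\log^2 n)$ for $\varepsilon\geq\Omega(\log n/n)$, independently of~\cite{NW25}, using \emph{elementary trees}. Variants of these trees for general metric spaces were then found by the same authors~\cite{APV26b} and by Aamand et al.~\cite{AAB26}. When our recursion is unrolled, it is essentially the algorithm of the last two papers. What we add is a reduction of the problem to itself, which replaces both the trees and their analysis.

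\subsection{Related Work}

The $\Omega(\sqrt n)$ bound for a full array also holds for randomized algorithms~\cite{ABB24}, and the $O(\sqrt n)$ bound extends to every metric space~\cite{Ber25}. Other work treats stochastic inputs~\cite{ABB24,Hu26,Her26}, random arrival order~\cite{FK26}, and algorithms that may move stored numbers~\cite{ABD26}.

\subsection{Our Techniques}

We first outline the two existing approaches, since we borrow from both.

\paragraph{Algorithm of~\cite{NW25}.}
As in~\cite{AABK23}, the array is cut into large \emph{boxes}, each of which is reserved for a short range of values. One recursion decides which box to open, and a second arranges the numbers inside each box. The second recursion loses a multiplicative factor at each of its $O(\log\log n)$ levels. The two must also share the spare cells, which leads to a delicate system of parameters.

\paragraph{Algorithms of~\cite{APV26a,APV26b,AAB26}.}
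The cells are the leaves of a forest of binary trees, whose nodes are labeled online by intervals or balls. Space is bounded by assigning the empty cells to partially labeled nodes and counting these nodes at each height. Cost is bounded by relating each stored number to the labels of its ancestors, charging consecutive numbers to their lowest common ancestor, and adding the cost between trees.

\paragraph{Our Algorithm.}
The proof rests on two observations.

\textbf{Idea 1:} Keep the recursion of~\cite{NW25} on the array of boxes, but use boxes of \emph{two} cells. Nothing needs to be arranged inside such a box, so the second recursion disappears. A number enters a half-full box if it is close to the occupant, and otherwise opens a new box. As in~\cite{APV26b,AAB26}, this keeps the occupants of half-full boxes far apart, so there are few such boxes.

\textbf{Idea 2:} Compare the array directly with the half-size array built by the recursive call. The former arises from the latter by inserting numbers next to close neighbors. The triangle inequality bounds the price of each insertion, as in the classical insertion heuristics for the traveling salesman problem~\cite{RSL77}. Each level of recursion therefore loses only an \emph{additive} term.

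\section{Proof of Theorem~\ref{thm:main}}

We prove the following statement by induction. Its algorithm works on an unbounded array with cells $1,2,3,\ldots$

\begin{lemma}\label{lem:main}
For each integer $h\geq 0$ there is a deterministic online algorithm $\Pair_h$ with the following property. For every sequence of $n\geq 0$ numbers from $[0,1]$ and every real $m\geq n+h2^h$, the algorithm uses only cells of index at most $m$, and its cost is at most $(h+1)m/2^h$.
\end{lemma}

The theorem follows by choosing $h$ so that $h2^h$ is about $\varepsilon n$, as in~\cite{APV26a}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:main}]
Let $h\geq 0$ be the largest integer with $h2^h\leq\varepsilon n$, and run $\Pair_h$. The lemma applies with $m=(1+\varepsilon)n$, so the numbers fit in the array. By maximality, $(h+1)2^{h+1}>\varepsilon n$, that is, $n/2^h<2(h+1)/\varepsilon$. Also $2^h\leq\max\{1,\varepsilon n\}\leq 3n$. Hence the cost is at most
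\[
(h+1)(1+\varepsilon)\frac{n}{2^h}\leq\frac{8(h+1)^2}{\varepsilon}\leq\frac{8\log^2(6n)}{\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

We define the algorithm, and then bound its space and its cost.

\subsubsection{The Algorithm}

$\Pair_0$ fills the cells from left to right. For $h\geq 1$, $\Pair_h$ simulates one copy of $\Pair_{h-1}$ on a separate array. Call a stored number \emph{single} if it is in an odd cell and the next cell is empty. An arriving number $x$ is handled as follows.
\begin{enumerate}
\item If some single $y$ has $|x-y|\leq 2^{-h}$, take the leftmost such $y$ and put $x$ in the cell after it. We call $x$ a \emph{follower}.
\item Otherwise, pass $x$ to $\Pair_{h-1}$. If it chooses cell $j$, put $x$ in cell $2j-1$. We call $x$ a \emph{leader}.
\end{enumerate}
Followers go to empty even cells. Leaders go to distinct odd cells, because $\Pair_{h-1}$ never repeats a cell. So no cell is used twice.

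\subsubsection{Proof of Correctness}

For $h=0$, the algorithm uses $n\leq m$ cells and has cost at most $n\leq m$, as the lemma requires. Now let $h\geq 1$, assume the lemma for $h-1$, and let $\ell$ be the number of leaders.

\begin{claim}\label{clm:leaders}
$\ell+(h-1)2^{h-1}\leq m/2$.
\end{claim}

\begin{proof}
Suppose $s$ numbers are single at the end. Any two of them differ by more than $2^{-h}$, since otherwise the later one would have become a follower. They lie in $[0,1]$, so $s\leq 2^h$. Each of the other $\ell-s$ leaders has exactly one follower, so $n=2\ell-s$. Therefore
\[
2\ell+(h-1)2^h=n+s+(h-1)2^h\leq n+h2^h\leq m.\qedhere
\]
\end{proof}

By Claim~\ref{clm:leaders}, the induction hypothesis applies to the sequence of leaders with $m/2$ in place of $m$. Every cell $j$ chosen by $\Pair_{h-1}$ thus has $j\leq m/2$, and the corresponding cells $2j-1$ and $2j$ of $\Pair_h$ have index at most $m$.

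\subsubsection{Cost Analysis}

Erase the followers. The leaders stand in the same order as in the array of $\Pair_{h-1}$, so by the induction hypothesis their cost is at most $h(m/2)/2^{h-1}=hm/2^h$.

Now restore the followers one at a time. Placing a follower $x$ between its leader $y$ and the next stored number $z$ raises the cost by
\[
|y-x|+|x-z|-|y-z|\leq 2|x-y|\leq 2\cdot 2^{-h}.
\]
If there is no such $z$, the increase is just $|x-y|$. There are at most $n/2\leq m/2$ followers, so together they add at most $m/2^h$. The total cost is at most $(h+1)m/2^h$, which proves Lemma~\ref{lem:main}.\qed

\medskip
\noindent\textbf{Remark.} Besides the triangle inequality, the proof uses two facts about the input: all distances are at most $1$, and at most $2^h$ points can be pairwise more than $2^{-h}$ apart. Both hold in any metric space when some path of length at most $1$ visits all the input points. The same proof therefore gives the $O(\varepsilon^{-1}\log^2 n)$ ratio of~\cite{APV26b,AAB26} for online metric TSP when the optimum is known in advance.

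\end{document}
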